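\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bo}{\overline{\omega}}
\newcommand{\bp}{\overline{\psi}}
\newcommand{\bU}{\overline{U}}
\newcommand{\bO}{\overline{\Omega}}

\begin{document}

\title[Stable analytic waves near Poiseuille flow]{Stable analytic traveling waves near Poiseuille flow\\ for the 2D Euler equation}
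\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nontrivial traveling waves of the 2D Euler equation that are real analytic, nonlinearly orbitally stable, and arbitrarily close to the Poiseuille flow in the $H^{3/2}$ norm of the vorticity. The exponent $3/2$ is optimal for analytic waves, for waves that extremize the energy, and for waves whose speed stays away from zero. We also determine the limiting speeds in each of these classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Let $\T=\R/2\pi\mathbb Z$ and $\Omega=\T\times(-1,1)$. An ideal fluid in this channel obeys
\begin{equation}\label{euler}
\pa_t\bu+(\bu\cdot\nabla)\bu=-\nabla \mathsf p,\qquad \nabla\cdot\bu=0,\qquad u_2\big|_{y=\pm1}=0 .
\end{equation}
The flux
\begin{equation}\label{flux}
\int_{-1}^1u_1(x,y,t)\,dy=2\bU
\end{equation}
is constant, and together with the vorticity $\omega=\pa_xu_2-\pa_yu_1$ it determines $\bu$. Unless otherwise stated we take $\bU=1/3$, the value for the Poiseuille flow
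\[
\bu_P=(y^2,0),\qquad \omega_P=-2y .
\]

A \emph{traveling wave} of speed $c$ is a solution with vorticity $\bo(x-ct,y)$, where $\bo\in H^1(\Omega)\cap C(\bO)$. It is \emph{nontrivial} if it is not a shear flow. Castro and Lear \cite{CL} found nontrivial waves with Lipschitz vorticity and speed of order one in every $H^s$ neighborhood of $\omega_P$, for $s<3/2$. Our aim is to reach $s=3/2$ with waves that are analytic and stable, and to show that this exponent is optimal. We use the following terms.

\begin{itemize}
\item A wave is \emph{analytic} if $\bo$ is real analytic in $\Omega$.
\item It is \emph{stable} if there are $\delta,C>0$ such that every solution with $\omega(0)\in L^\infty(\Omega)$ and $\|\omega(0)-\bo\|_{L^2}\le\delta$ satisfies
\begin{equation}\label{stable}
\sup_{t\in\R}\ \min_{a\in\T}\|\omega(t)-\bo(\cdot-a,\cdot)\|_{L^2}\le C\|\omega(0)-\bo\|_{L^2}.
\end{equation}
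\item It is \emph{extremal} if it is a local maximum or a local minimum of the kinetic energy, for the $L^2$ topology, among the rearrangements of $\bo$ with the same impulse $\int_\Omega y\,\omega$. This is the property behind the stability method of Kelvin and Arnold.
\end{itemize}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\epsilon>0$ there is a nontrivial traveling wave of \eqref{euler}--\eqref{flux} with speed $c=1$ and
\[
\|\bo+2y\|_{H^{3/2}(\Omega)}<\epsilon,
\]
which is real analytic up to the boundary, stable and extremal.
\item[(ii)] For every $s>3/2$ and $c_0>0$ there is $\epsilon>0$ such that a traveling wave with $\|\bo+2y\|_{H^s(\Omega)}<\epsilon$ is a shear flow as soon as it is analytic, or extremal, or has speed $|c|\ge c_0$.
\end{enumerate}
\end{theorem}

The speed in (i) is that of the Poiseuille flow at the walls, and this is forced. Let us say that the waves of some class \emph{accumulate in $H^s$ with speed $c$} if the class contains nontrivial waves $\omega_n\to-2y$ in $H^s(\Omega)$ whose speeds tend to $c$.

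\begin{theorem}\label{thm:speeds}
Let $s>0$ and $c\in\R$.
\begin{enumerate}
\item[(i)] Analytic waves accumulate in $H^s$ with speed $c$ if and only if $s\le3/2$ and $c=1$. The same is true of extremal waves.
\item[(ii)] Suppose $c\neq0$. Traveling waves accumulate in $H^s$ with speed $c$ if and only if $s\le 3/2$ and $0<c\le1$. In that case they can be taken in $C^\infty(\bO)$.
\end{enumerate}
\end{theorem}

Because of stability, the failure of inviscid damping is not limited to special solutions.

\begin{corollary}\label{cor:open}
Every $H^{3/2}$ neighborhood of $-2y$ contains a nonempty open set of initial vorticities for which $\inf_{t\in\R}\|u_2(t)\|_{L^2}>0$. None of these solutions approaches a shear flow along any sequence of times.
\end{corollary}

\begin{remark}
The proofs are carried out in $W^{s,p}$, $1<p<\infty$, where the threshold is $s\le1+1/p$. Theorem \ref{thm:main}(i) holds near every smooth, nonconstant, convex shear flow, including the Couette flow. See Theorems \ref{thm:existence} and \ref{thm:rigidity}.
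\end{remark}

\begin{remark}
For $s>3/2$ we make no claim about waves that are neither analytic nor extremal and whose speeds tend to zero. Nor do we decide whether a wave that is not extremal can satisfy \eqref{stable}. The constants in \eqref{stable} depend on the wave.
\end{remark}

\subsection{Motivation and background}

Small Gevrey perturbations of the Couette flow, and of a class of monotone shear flows, relax to nearby shear flows \cite{BM,IJ,MZ}. Nontrivial traveling waves obstruct this behavior at low regularity. Lin and Zeng \cite{LZ} constructed steady cat's eyes near the Couette flow in $H^s$, $s<3/2$, and excluded traveling waves for $s>3/2$. A different family of waves was obtained in \cite{CL0}. Zhao and Zhao \cite{ZZ} have extended the dichotomy of \cite{LZ} to monotone flows with variable density, the rigidity being subject to a spectral condition. Guo, Luo and Qin \cite{GLQ} identify the index $1+1/p$ for the Couette flow in an infinite channel.

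For the Poiseuille flow, Coti Zelati, Elgindi and Widmayer \cite{ZEW} proved that traveling waves are shear flows if their vorticity is close to $-2y$ in $H^{5+}$. Closeness in $C^1$ is now known to suffice: see Gui--Xie--Xu \cite{GXX} and Drivas--Nualart \cite{DN} for steady states, and Constantin--Lin--Zhu \cite{CLZ} for arbitrary speeds. On the existence side, the closest result to ours is that of \cite{CL}, whose waves have speed close to $1/4$ and vorticity that is not $C^1$. Smooth waves are mentioned there as a desirable extension. Drivas and Nualart \cite{DN} obtain smooth non-shear solutions, close to $-2y$ in $C^{1-}$, by placing compactly supported vortices in a strip of fluid at rest. These constructions do not give analytic solutions, and they do not address stability.

Stable non-shear flows are known in other settings, such as the Kelvin--Stuart vortices \cite{LLZ} and certain flows in channels of suitable aspect ratio \cite{Wang}. Conservation laws have also been used directly to prevent damping. Dolce and Drivas \cite{DD} do so for open sets of coarse perturbations of any shear flow, and Guo and Luo \cite{GL} for perturbations of the Couette flow in an infinite channel that are small in $W^{s,p}$, $s<1+1/p$.

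Finally, analytic steady states are known to be more rigid than smooth ones. Elgindi, Huang, Said and Xie \cite{EHSX} proved that in a simply connected domain they are radial or solve a semilinear elliptic equation. Huang, Xie and Zhang \cite{HXZ} exhibit a contrast between the two categories in an infinite channel.

\subsection{Tools and ideas behind the proof}\leavevmode

\textit{Step 1: A shear flow with a neutral mode.}
As in \cite{LZ,ZZ}, we make the profile affine near a critical layer and insert an odd bump, which acts as a Dirac mass in the Rayleigh potential. We spread both modifications over many dyadic scales. This is the classical device behind the failure of $H^{1/2}(\R)\subset L^\infty(\R)$, and it gives smallness at the endpoint.

\textit{Step 2: The position of the critical layer.}
We put a single layer very close to one wall. Convexity then makes the Rayleigh potential nonnegative, and symmetry about the layer is needed only in a thin strip. So the potential can be replaced by a positive polynomial that is even about the layer. The vorticity becomes a monotone analytic function of the stream function, and the Crandall--Rabinowitz theorem yields analytic waves.

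\textit{Step 3: Stability.}
At the shear flow, the second variation of the energy--Casimir functional is indefinite and has a kernel. We use the constraints given by all the Casimirs, in the spirit of \cite{Arnold,WG,Lin,Burton}. A wave of amplitude $\sigma$ has an eye of area comparable to $\sqrt\sigma$. The constraint carried by the eye gives a gain of order $\sqrt\sigma$, while all the errors are $O(\sigma)$. In particular we never need the direction of the bifurcation. A square root effect of the same origin is known for the Hamiltonian mean field model \cite{OPY}.

\textit{Step 4: Rigidity.}
A compactness argument adapted from \cite{LZ} shows that above the threshold the speeds tend to $0$. On the other hand, the speeds of extremal and of analytic waves tend to $1$. For extremal waves this follows from a monotone relation between vorticity and stream function. For analytic waves we use a form of the sliding method \cite{BN,HN} that needs no global relation of this kind. We compare two points at which the two functions satisfy the same \emph{local} relation, and we maximize the difference of their heights. As in \cite{EHSX}, the local relation may have a Puiseux singularity.

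\subsection{Organization}
Section \ref{s:formulation} sets up the equations and defines neutral profiles, which are constructed in Section \ref{s:profile}. The waves are obtained in Section \ref{s:bifurcation}, and their stability is proved in Section \ref{s:stability}. Section \ref{s:rigidity} contains the rigidity results. The theorems are assembled in Section \ref{s:main}.

\section{Formulation of the problem}\label{s:formulation}

\subsection{The equation for the traveling waves}
Let $K$ be the inverse of $-\Delta$ in $\Omega$ with zero Dirichlet data. Then
\[
\bu=\nabla^\perp\Psi=(-\pa_y\Psi,\pa_x\Psi),\qquad \Psi=-K\omega-\bU y .
\]
A function $\omega$ is a traveling wave of speed $c$ if and only if the relative stream function
\begin{equation}\label{relative}
\psi=-K\omega+(c-\bU)y
\end{equation}
satisfies
\begin{equation}\label{steady}
\nabla^\perp\psi\cdot\nabla\Delta\psi=0 .
\end{equation}
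Conversely, let $\psi$ solve \eqref{steady} and be constant on each wall. Then \eqref{relative} holds up to an additive constant, with $\omega=\Delta\psi$ and
\begin{equation}\label{speed}
c=\bU+\tfrac12\big(\psi|_{y=1}-\psi|_{y=-1}\big).
\end{equation}
Since $\pa_x\omega=\Delta u_2$ and $\pa_y\omega=-\Delta u_1$, equation \eqref{steady} also reads
\begin{equation}\label{rayleigh}
(u_1-c)\Delta u_2=-u_2\,\pa_y\omega=u_2\Delta u_1 .
\end{equation}
The wave is nontrivial if and only if $u_2\not\equiv0$, or equivalently $\pa_x\omega\not\equiv0$.

\subsection{Conserved quantities}
Every $\omega(0)\in L^\infty(\Omega)$ generates a unique global solution with bounded vorticity, which is transported by a measure preserving flow \cite{Yudovich}. It belongs to $C(\R;L^2)$, each $\omega(t)$ is a rearrangement of $\omega(0)$, and
\[
E(\omega)=\frac12\int_\Omega\omega K\omega,\qquad I(\omega)=\int_\Omega y\,\omega
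\]
are conserved. The kinetic energy differs from $E$ by a constant that depends only on $\bU$.

\subsection{Neutral profiles}
For $V\in H^{-1}(-1,1)$ put
\[
\mu(V)=\sup_{f\in H^1_0(-1,1)\setminus\{0\}}\frac{\int_{-1}^1Vf^2}{\int_{-1}^1(f'^2+f^2)} .
\]
The function $\mu$ is positively homogeneous. It is Lipschitz on $H^{-1}$, because $H_0^1$ is an algebra. By compactness, the supremum is attained if $V$ is bounded and $\mu(V)>0$.

In the next definition, $Z$ plays the role of $c-U$ for a shear flow $(U(y),0)$.

\begin{definition}\label{def:profile}
A \emph{neutral profile} is a pair $Z,V\in C^\infty([-1,1])$ with
\[
Z''+VZ=0,\qquad Z(\pm1)\neq0,\qquad \mu(V)=1 .
\]
It is of \emph{type A} if there is $y_0\in(0,1)$ such that
\begin{itemize}
\item $y_0$ is the only zero of $Z$, and $Z'<0$ on $J=[2y_0-1,1]$;
\item $V$ is a polynomial in $(y-y_0)^2$, and $V>0$ on $[-1,1]$.
\end{itemize}
It is of \emph{type B} if $V$ vanishes in a neighborhood of each zero of $Z$.
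\end{definition}

The following standard inequality will be used several times.

\begin{lemma}\label{l:ground}
Let $Z\in C^\infty([-1,1])$ have only simple zeros, and let $f\in H_0^1(-1,1)$ vanish at all of them. Then $\int_{-1}^1\big(f'^2+\frac{Z''}{Z}f^2\big)\ge0$.
\end{lemma}

\begin{proof}
The integrand equals $\big(f'-\frac{Z'}{Z}f\big)^2+\big(\frac{Z'}{Z}f^2\big)'$. Integrate over each component of $\{Z\ne0\}$. The boundary terms vanish, since $f^2=o(|y-y_j|)$ at any zero $y_j$ of $f$.
\end{proof}

\section{Construction of the profile}\label{s:profile}

Fix $1<p<\infty$. We write $W^{s,p}$ for the Sobolev--Slobodeckij spaces and $\|\cdot\|_*$ for the norm of $W^{2+1/p,p}(-1,1)$. This norm controls the $C^1$ norm and is controlled by the $C^3$ norm.

\subsection{Averages over dyadic scales}
For $f\in C_c^\infty(\R)$ set
\[
f_N(\eta)=\frac1N\sum_{j=N+1}^{2N}f(2^j\eta).
\]

\begin{lemma}\label{l:dyadic}
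$f_N\to0$ in $W^{1/p,p}(\R)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Clearly $\|f_N\|_{L^p}\le C2^{-N/p}$. With $m(t)=\min\{t^{-1/p},t^{1-1/p}\}$ we have
\[
\|f_N(\cdot+a)-f_N\|_{L^p}\le\frac CN|a|^{1/p}S(a),\qquad S(a)=\sum_{j=N+1}^{2N}m(2^j|a|).
\]
Here $S\le C$ and $\int_\R S(a)|a|^{-1}da\le CN$. Therefore $\int_\R\|f_N(\cdot+a)-f_N\|_{L^p}^p|a|^{-2}da\le CN^{1-p}$.
\end{proof}

We apply the lemma to two functions. The first is a cutoff $\theta\in C_c^\infty(\R)$ with $0\le\theta\le1$ and $\theta=1$ near $0$. Each $\theta_N$ has the same properties. The second is an odd function $\beta\in C_c^\infty(\R\setminus\{0\})$ with $\beta(\eta)/\eta\ge0$ and $\int_\R\beta(\eta)\eta^{-1}d\eta=1$. Then $\beta_N(\eta)/\eta$ is a probability density whose support shrinks to $0$, so it tends to $\delta_0$ in $H^{-1}$.

\subsection{A critical layer next to the wall}

\begin{proposition}\label{p:A}
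Let $U\in C^\infty([-1,1])$ be convex with $U(1)\ge U(-1)$. For every $\epsilon>0$ there is a neutral profile of type A with $\|Z-(U(1)-U)\|_*<\epsilon$.
\end{proposition}

\begin{proof}
Adding a small multiple of $y$ to $U$, we may assume $U(1)>U(-1)$.

\textit{Step 1: Flattening.} Define $U_1$ by
\[
U_1''=\big(1-\theta_{N_1}(y-1)\big)U'',\qquad U_1(\pm1)=U(\pm1).
\]
By Lemma \ref{l:dyadic} we can fix $N_1$ so that $\|U_1-U\|_*$ is as small as we wish. The function $U_1$ is convex. It is affine on some interval $[1-3\rho,1]$, $0<\rho<1/3$, with slope $\kappa>0$.

For $y_0\in[1-\rho,1]$ close to $1$ we have $U_1(y_0)>U_1(-1)$, so $Z_1=U_1(y_0)-U_1$ vanishes only at $y_0$. The potential $V_1=-Z_1''/Z_1$ is smooth and nonnegative, vanishes on $[1-3\rho,1]$, and depends continuously on $y_0$ in $L^\infty$. When $y_0=1$, Lemma \ref{l:ground} gives $\int V_1f^2\le\int f'^2$ for all $f\in H^1_0$. Since a positive supremum is attained, $\mu(V_1)<1$ in that case. We can therefore fix $y_0<1$, as close to $1$ as we wish, with $\mu(V_1)<1$.

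\textit{Step 2: The neutral mode.} Let $\eta=y-y_0$, and define $B_N$ by $B_N''=\beta_N(\eta)$ and $B_N(y_0)=B_N'(y_0)=0$. Then $B_N$ is odd in $\eta$, and $\|B_N\|_*\to0$ by Lemma \ref{l:dyadic}. In particular $B_N/Z_1\to0$ uniformly. Put
\[
Z_{\tau,N}=Z_1+\tau\kappa B_N .
\]
For bounded $\tau$ and large $N$, this function has the same zeros as $Z_1$, and $Z_1=-\kappa\eta$ on the support of $\beta_N(\eta)$. Hence
\begin{equation}\label{potential}
V_{\tau,N}:=-\frac{Z_{\tau,N}''}{Z_{\tau,N}}=\frac{Z_1}{Z_{\tau,N}}\Big(V_1+\tau\frac{\beta_N(\eta)}{\eta}\Big).
\end{equation}
The first factor tends to $1$ uniformly and the second is bounded in $L^1$. So $V_{\tau,N}\to V_1+\tau\delta_{y_0}$ in $H^{-1}$.

Fix $\tau_0>0$ with $\mu(V_1+\tau_0\delta_{y_0})>1$. For large $N$ we have $\mu(V_{0,N})<1<\mu(V_{\tau_0,N})$, so $\mu(V_{\tau,N})=1$ for some $\tau\in(0,\tau_0)$. Call the resulting pair $(Z_2,V_2)$. Taking $N$ large, we make $\|Z_2-Z_1\|_*$ as small as we wish and ensure that $Z_2'<0$ on $J=[2y_0-1,1]$.

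\textit{Step 3: A polynomial potential.} The function $V_2$ is nonnegative and vanishes near $y_0$. On $J$ it is even in $\eta$, because $Z_2$ is odd there. Thus $V_2=R(\eta^2)$ on $[-1,1]$, where $R(t)=V_2(y_0-\sqrt t)$ is smooth and nonnegative on $[0,(1+y_0)^2]$.

Approximate $R$ in $C^1$ by a polynomial $\widetilde R$ that is positive on this interval. Set $V=\widetilde R(\eta^2)/\mu(\widetilde R(\eta^2))$, and let $Z$ solve $Z''+VZ=0$ with the Cauchy data of $Z_2$ at $y_0$. As $\widetilde R\to R$, we have $V\to V_2$ in $C^1$ and $Z\to Z_2$ in $C^3$. So $(Z,V)$ is eventually of type A and satisfies the required estimate.
\end{proof}

\subsection{Interior critical layers}

\begin{proposition}\label{p:B}
For every $c\in(0,1)$ and $\epsilon>0$ there is a neutral profile of type B with $\|Z-(c-y^2)\|_*<\epsilon$.
\end{proposition}

\begin{proof}
Let now $y_0=\sqrt c$ and $\eta=|y|-y_0$. Define even functions $Z_1$ and $B_N$ by
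\[
Z_1''=-2+2\theta_{N_1}(\eta),\qquad B_N''=\beta_N(\eta),\qquad Z_1(\pm y_0)=B_N(\pm y_0)=0 .
\]
Fix $N_1$ so that $\|Z_1-(c-y^2)\|_*$ is small. Then $Z_1$ vanishes only at $\pm y_0$, and $Z_1=-\kappa\eta$ near these points for some $\kappa>0$. With $V_1=-Z_1''/Z_1$ and $Z_{\tau,N}=Z_1+\tau\kappa B_N$, formula \eqref{potential} still holds. So $V_{\tau,N}$ vanishes near $\pm y_0$ and converges in $H^{-1}$ to
\[
V^\tau=V_1+\tau(\delta_{y_0}+\delta_{-y_0}).
\]

We claim that $\mu(V^{-n})<1$ for some integer $n$. If not, there are $f_n\in H^1_0$ with $\int(f_n'^2+f_n^2)=1$ and
\[
\int V_1f_n^2-n\big(f_n(y_0)^2+f_n(-y_0)^2\big)\ge1-1/n .
\]
A weak limit $f$ vanishes at $\pm y_0$ and satisfies $\int V_1f^2\ge1\ge\int(f'^2+f^2)$. This contradicts Lemma \ref{l:ground}.

On the other hand $\mu(V^{\tau_0})>1$ for some large $\tau_0$. For every large $N$ there is therefore $\tau\in(-n,\tau_0)$ with $\mu(V_{\tau,N})=1$. Since $\|B_N\|_*\to0$, the proposition follows.
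\end{proof}

\section{Bifurcation from a neutral profile}\label{s:bifurcation}

We use the theorem of Crandall and Rabinowitz \cite{CR} in the following form.

\begin{theorem}\label{th:CR}
Let $X,Y$ be Banach spaces, and let $F$ be a $C^2$ map from a neighborhood of $(1,0)\in\R\times X$ to $Y$ with $F(\lambda,0)=0$. Suppose that $\cL=D_\varphi F(1,0)$ has kernel spanned by some $h\ne0$, that its range has codimension one, and that $D_\lambda D_\varphi F(1,0)h$ is not in this range. Then for small $|\sigma|$ there are zeros $(\lambda(\sigma),\varphi^\sigma)$ of $F$ such that $\lambda(\sigma)\to1$ and $\varphi^\sigma=\sigma h+o(\sigma)$ in $X$ as $\sigma\to0$.
\end{theorem}

\subsection{Functional setting and regularity}
Fix a neutral profile of type A or B. In type A let $y_0$ be the zero of $Z$, and in type B let $y_0=0$. Let $Z_\lambda$ solve $Z_\lambda''+\lambda VZ_\lambda=0$ with the Cauchy data of $Z$ at $y_0$, and put
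\[
\psi_\lambda(y)=\int_{y_0}^yZ_\lambda .
\]
In particular $\psi_1'=Z$.

\begin{lemma}\label{l:g}
For some $r>0$ there is a smooth function $g(\lambda,y,t)$, defined for $|\lambda-1|<r$, $|y|\le1$ and $|t-\psi_1(y)|<r$, such that for $\lambda$ close to $1$
\begin{equation}\label{gprops}
\pa_yg=0,\qquad g(\lambda,y,\psi_\lambda(y))=-\psi_\lambda''(y),\qquad \pa_tg(\lambda,y,\psi_\lambda(y))=\lambda V(y).
\end{equation}
In type A, $g=g_\lambda(t)$ does not depend on $y$, is real analytic, and satisfies $g_\lambda'>0$.
\end{lemma}

\begin{proof}
The third identity follows by differentiating the second, so we only need the first two.

\underline{Type A.} The function $\psi_\lambda$ is entire in $(\lambda,\eta)$ and even in $\eta=y-y_0$. Thus $\psi_\lambda=\Phi_\lambda(\eta^2)$ and $-\psi_\lambda''=G_\lambda(\eta^2)$, with $\Phi$ and $G$ entire. For $y\in[-1,1]$ we have $\Phi_1'(\eta^2)=Z/(2\eta)<0$, including at $\eta=0$. So for $\lambda$ close to $1$, $\Phi_\lambda$ has an analytic inverse on a fixed neighborhood of $[0,(1+y_0)^2]$. Take $g_\lambda=G_\lambda\circ\Phi_\lambda^{-1}$. For small $r$, the inequality $g_\lambda'>0$ follows from $V>0$.

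\underline{Type B.} Extend $V$ smoothly to $\R$, and $Z_\lambda,\psi_\lambda$ accordingly. Let $y_j$ be the zeros of $Z$ in $[-1,1]$. Choose $\rho>0$ so that the intervals $|y-y_j|\le3\rho$ are disjoint, $V$ vanishes on them, and $Z$ has no other zero in $[-1-\rho,1+\rho]$.

If $|y-y_j|<2\rho$, set $g=-Z_\lambda'(y_j)$. If $|y-y_j|>\rho$ for all $j$, then $|\psi_\lambda'|$ is bounded below on $[y-\rho/2,y+\rho/2]$. For small $r$ this interval contains exactly one point $\tilde y$ with $\psi_\lambda(\tilde y)=t$, and we set $g=-Z_\lambda'(\tilde y)$. Both definitions are smooth and locally independent of $y$. They agree on the overlap, since $Z_\lambda'$ is constant on $|y-y_j|\le3\rho$.
\end{proof}

Write $\langle\varphi\rangle(y)$ for the average of $\varphi$ in $x$. Let $Y$ be the space of functions in $C^{2,1/2}(\bO)$ that are even in $x$, and let
\[
X=\big\{\varphi\in C^{4,1/2}(\bO):\ \varphi\text{ even in }x,\ \ \pa_x\varphi|_{y=\pm1}=0,\ \ \langle\varphi\rangle(-1)=\langle\varphi\rangle'(-1)=0\big\}.
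\]
The map
\[
F(\lambda,\varphi)=\Delta\varphi+g(\lambda,y,\psi_\lambda+\varphi)-g(\lambda,y,\psi_\lambda)
\]
is smooth from a neighborhood of $(1,0)$ in $\R\times X$ to $Y$, and $F(\lambda,0)=0$. If $F(\lambda,\varphi)=0$, then $\psi=\psi_\lambda+\varphi$ is constant on each wall and solves
\begin{equation}\label{semilinear}
\Delta\psi+g(\lambda,y,\psi)=0 .
\end{equation}
Since $\pa_yg=0$, it also solves \eqref{steady}.

\subsection{Analysis of the linear operator}
By \eqref{gprops}, $D_\varphi F(\lambda,0)=\Delta+\lambda V$. The Laplacian is an isomorphism from $X$ to $Y$: it gives a Cauchy problem for $\langle\varphi\rangle$ and a homogeneous Dirichlet problem for $\varphi-\langle\varphi\rangle$. So $\cL=\Delta+V$ is Fredholm of index zero.

Since $\mu(V)=1$, the lowest Dirichlet eigenvalue of $-\pa_y^2+1-V$ is zero. Let $\phi>0$ be its eigenfunction, normalized by $\phi(y_0)=1$, and put
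\[
h=\phi(y)\cos x .
\]

\textit{The kernel.} Let $\varphi=\sum_{k\ge0}\varphi_k(y)\cos kx$ satisfy $\cL\varphi=0$. Then $\varphi_0=0$, by uniqueness for the Cauchy problem. For $k\ge1$ we have $\int V\varphi_k^2=\int(\varphi_k'^2+k^2\varphi_k^2)$. Thus $\varphi_k=0$ for $k\ge2$, and $\varphi_1$ is a multiple of $\phi$. So the kernel is spanned by $h$.

\textit{The range.} Elements of $X$ are constant on the walls, and $\langle\pa_yh\rangle=0$. Green's formula gives $\int_\Omega h\,\cL\varphi=0$ for all $\varphi\in X$. The range has codimension one, so it is $\{f\in Y:\int_\Omega fh=0\}$.

\textit{Transversality.} We have $D_\lambda D_\varphi F(1,0)h=Vh$, and $\int_\Omega Vh^2=\int_\Omega|\nabla h|^2>0$.

\begin{proposition}\label{p:branch}
For small $\sigma>0$ there are nontrivial traveling waves $\omega^\sigma=\Delta\psi^\sigma\in C^\infty(\bO)$, even in $x$, such that $\psi^\sigma$ solves \eqref{semilinear} with $\lambda=\lambda(\sigma)$ and
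\begin{equation}\label{expansion}
\psi^\sigma=\psi_{\lambda(\sigma)}+\sigma h+o(\sigma)\quad\text{in }C^4(\bO),\qquad \lambda(\sigma)=1+O(\sigma).
\end{equation}
In type A they are real analytic on $\bO$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{th:CR} and set $\psi^\sigma=\psi_{\lambda(\sigma)}+\varphi^\sigma$. Testing the equation against $h$ gives
\[
0=\int_\Omega h(\Delta+\lambda V)\varphi^\sigma+O(\sigma^2)=(\lambda-1)\,\sigma\Big(\int_\Omega Vh^2+o(1)\Big)+O(\sigma^2),
\]
so $\lambda=1+O(\sigma)$. Smoothness follows from Schauder theory. In type A, \eqref{semilinear} is an analytic elliptic equation with constant Dirichlet data on a flat boundary. Its smooth solutions are analytic up to the boundary \cite{Morrey}.
\end{proof}

\section{Stability of the waves}\label{s:stability}

In this section the profile is of type A, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. Constants may depend on the profile.

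\subsection{The quadratic form at the shear flow}
Let
\[
Q_0(\xi)=\int_\Omega\frac{\xi^2}{V}-\int_\Omega\xi K\xi .
\]
Every $\xi\in L^2(\Omega)$ has a unique decomposition
\begin{equation}\label{decomposition}
\xi=a\,V\phi\cos x+b\,V\phi\sin x+\xi^\perp,\qquad \int_\Omega\xi^\perp\phi\cos x=\int_\Omega\xi^\perp\phi\sin x=0 .
\end{equation}
Since $K(V\phi\cos x)=\phi\cos x$, and likewise with $\sin x$, we have $Q_0(\xi)=Q_0(\xi^\perp)$.

\begin{lemma}\label{l:Q0}
There is an integer $M$ such that, for all $\xi\in L^2(\Omega)$,
\[
Q_0(\xi)+M\sum_{j=0}^M\Big(\int_\Omega\xi\,\psi_1^j\Big)^2\ge\frac1M\|\xi^\perp\|^2 .
\]
\end{lemma}

\begin{proof}
Both sides depend only on $\xi^\perp$. Suppose that for each $M$ the inequality fails for some $\xi_M=\xi_M^\perp$ of norm one. Along a subsequence $\xi_M\rightharpoonup\xi=\xi^\perp$, and $\xi$ is orthogonal to all the powers of $\psi_1$. As $K$ is compact,
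\[
\int_\Omega\xi K\xi\ge\limsup\int_\Omega\frac{\xi_M^2}{V}>0 .
\]
Hence $\xi\neq0$ and $Q_0(\xi)\le0$. Write $\xi=\xi_0+\tilde\xi$ with $\xi_0=\langle\xi\rangle$, so that $Q_0(\xi)=Q_0(\xi_0)+Q_0(\tilde\xi)$. We reach a contradiction by showing that each term is positive unless its argument vanishes.

\underline{The nonzero modes.} Let $f=K\tilde\xi$. Since $\langle f\rangle=0$ and $\mu(V)=1$, we have $\int Vf^2\le\int|\nabla f|^2$. Equality holds only if $f$ is a combination of $\phi\cos x$ and $\phi\sin x$, and then $\int|\nabla f|^2=\int\tilde\xi f=0$. So if $\tilde\xi\ne0$,
\[
\Big(\int_\Omega\tilde\xi f\Big)^2\le\int_\Omega\frac{\tilde\xi^2}{V}\int_\Omega Vf^2<\int_\Omega\frac{\tilde\xi^2}{V}\int_\Omega\tilde\xi f ,
\]
which says that $Q_0(\tilde\xi)>0$.

\underline{The zero mode.} The function $\psi_1$ is a strictly decreasing function of $|y-y_0|$. So $\xi_0$ is orthogonal to all continuous functions of $|y-y_0|$. Values of $|y-y_0|$ larger than $1-y_0$ are taken only once in $[-1,1]$, so $\xi_0=0$ outside $J$. Also $\int\xi_0\,dy=0$. Hence $\xi_0=\Theta'$ for some $\Theta\in H^1_0(J)$, extended by zero.

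With $f=K\xi_0$ we have $\int f'^2dy=\int\xi_0f\,dy=-\int\Theta f'dy$, and therefore $\int\xi_0K\xi_0\,dy\le\int_J\Theta^2dy$. The function $Z'$ does not vanish on $J$ and satisfies $(Z''/V)'=-Z'$. An integration by parts gives
\[
\frac{Q_0(\xi_0)}{2\pi}\ge\int_J\Big(\frac{\Theta'^2}{V}-\Theta^2\Big)dy=\int_J\frac{Z'^2}{V}\Big|\Big(\frac{\Theta}{Z'}\Big)'\Big|^2dy .
\]
This is positive unless $\Theta=0$.
\end{proof}

\subsection{The contribution of the eye}
Let
\[
Q_\sigma(\xi)=\int_\Omega\frac{\xi^2}{g_{\lambda(\sigma)}'(\psi^\sigma)}-\int_\Omega\xi K\xi .
\]

\begin{lemma}\label{l:Qsigma}
Let $\sigma>0$ be small enough. Then $Q_\sigma(\xi)>0$ for every nonzero $\xi\in L^2(\Omega)$ that is orthogonal to $\pa_x\omega^\sigma$ and to all continuous functions of $\psi^\sigma$.
\end{lemma}

\begin{proof}
Let $\|\xi\|=1$. The constants below do not depend on $\xi$ or $\sigma$. By \eqref{gprops} and \eqref{expansion}, we have $\psi^\sigma=\psi_1+O(\sigma)$ and $g'_{\lambda(\sigma)}(\psi^\sigma)=V+O(\sigma)$ uniformly. In particular $\int\xi\psi_1^j=O(\sigma)$ for $j\le M$, and Lemma \ref{l:Q0} gives
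\begin{equation}\label{lower}
Q_\sigma(\xi)\ge M^{-1}\|\xi^\perp\|^2-C\sigma .
\end{equation}
It remains to bound the coefficients in \eqref{decomposition} by $\|\xi^\perp\|$.

The function $\sigma^{-1}\pa_x\omega^\sigma=V\phi\sin x+o(1)$ is odd in $x$ and orthogonal to $\xi$. Hence $|b|\le C\|\xi^\perp\|$.

To estimate $a$, consider the set $\cE=\{\psi^\sigma>\sigma/2\}$, which is symmetric in $x$. Recall that $\phi(y_0)=1$ and that $-C(y-y_0)^2\le\psi_\lambda\le0$ for $\lambda$ close to $1$. By \eqref{expansion}, for small $\sigma$,
\[
h\ge\tfrac14\ \text{ on }\cE,\qquad \cE\supset\big\{|x|\le\tfrac12,\ |y-y_0|\le\sqrt\sigma/C\big\}.
\]
The indicator of $\cE$ is a bounded pointwise limit of continuous functions of $\psi^\sigma$, so $\int_{\cE}\xi=0$. Therefore
\[
\frac{|a|\,|\cE|}{C}\le|a|\int_{\cE}Vh=\Big|\int_{\cE}\xi^\perp\Big|\le|\cE|^{1/2}\|\xi^\perp\|,
\]
and $|a|\le C\sigma^{-1/4}\|\xi^\perp\|$.

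It follows that $1=\|\xi\|\le C\sigma^{-1/4}\|\xi^\perp\|$. By \eqref{lower}, $Q_\sigma(\xi)\ge\sqrt\sigma/C-C\sigma>0$.
\end{proof}

\subsection{The nonlinear estimate}
Fix $\sigma$ as in Lemma \ref{l:Qsigma}. Write $\bo=\omega^\sigma$, $\bp=\psi^\sigma$, $g=g_{\lambda(\sigma)}$, and
\[
d(\omega)=\min_{a\in\T}\|\omega-\bo(\cdot-a,\cdot)\| .
\]

\begin{proposition}\label{p:coercive}
There are $r>0$ and $C_0\ge1$ with the following property. If $\omega$ is a rearrangement of $\omega_0\in L^2(\Omega)$, and
\[
I(\omega)=I(\omega_0),\qquad E(\omega)\ge E(\omega_0),\qquad d(\omega)\le r,
\]
then $d(\omega)\le C_0\|\omega_0-\bo\|$.
\end{proposition}

\begin{proof}
We have $\bo=-g(\bp)$ with $g'>0$, and $\bp=-K\bo+k_1y+k_0$ for some constants $k_0,k_1$. Choose $\Gamma\in C^2(\R)$, with $\Gamma''$ between two positive constants, such that
\[
\Gamma'(\bo)=k_0-\bp,\qquad \Gamma''(\bo)=1/g'(\bp).
\]
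The functional $\Lambda(\omega)=\int_\Omega\Gamma(\omega)-E(\omega)+k_1I(\omega)$ has a critical point at $\bo$, and
\begin{equation}\label{taylor}
\Lambda(\bo+\zeta)-\Lambda(\bo)=\frac12\int_\Omega m[\zeta]\,\zeta^2-\frac12\int_\Omega\zeta K\zeta,\qquad m[\zeta]=2\int_0^1(1-t)\Gamma''(\bo+t\zeta)\,dt .
\end{equation}

If the proposition fails, there are pairs $\omega_n,\omega_{0,n}$ as in the statement with
\[
n\|\omega_{0,n}-\bo\|<d_n:=d(\omega_n)\le1/n .
\]
After translating $\omega_n$ in $x$, we can write $\omega_n=\bo+d_n\xi_n$ with $\|\xi_n\|=1$. By minimality, $\xi_n$ is orthogonal to $\pa_x\bo$. Along a subsequence $\xi_n\rightharpoonup\xi$, and $\xi$ is also orthogonal to $\pa_x\bo$.

For $H\in C_c^\infty(\R)$,
\[
d_n\int_\Omega H'(\bo)\xi_n+O(d_n^2)=\int_\Omega\big(H(\omega_n)-H(\bo)\big)=\int_\Omega\big(H(\omega_{0,n})-H(\bo)\big)=o(d_n).
\]
Thus $\xi$ is orthogonal to all continuous functions of $\bo$, that is, of $\bp$.

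Next, $\Lambda(\omega_n)\le\Lambda(\omega_{0,n})\le\Lambda(\bo)+o(d_n^2)$ by \eqref{taylor}. With $m_n=m[d_n\xi_n]$, and since $K$ is compact, this gives
\[
\limsup\int_\Omega m_n\xi_n^2\le\int_\Omega\xi K\xi .
\]
The $m_n$ are bounded below, so $\xi\ne0$. They are bounded above and converge in measure to $1/g'(\bp)$, so $\sqrt{m_n}\,\xi_n\rightharpoonup\xi/\sqrt{g'(\bp)}$. By weak lower semicontinuity $Q_\sigma(\xi)\le0$. This contradicts Lemma \ref{l:Qsigma}.
\end{proof}

\begin{corollary}\label{c:stable}
For every $A>0$, the traveling wave $A\bo$ is stable and extremal.
\end{corollary}

\begin{proof}
Equation \eqref{steady} and the functionals $E$ and $I$ are homogeneous. So $A\bo$ is a wave for which Proposition \ref{p:coercive} holds, and it suffices to argue for $A=1$.

Let $\|\omega(0)-\bo\|\le r/(2C_0)$. The function $d(\omega(t))$ is continuous and is at most $r/2$ at $t=0$. Whenever it is at most $r$, it is at most $C_0\|\omega(0)-\bo\|\le r/2$. This proves \eqref{stable}.

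Now take $\omega_0=\bo$. A rearrangement of $\bo$ within distance $r$, with the same impulse and no smaller energy, is a translate of $\bo$. So $\bo$ is a local maximum.
\end{proof}

\section{Rigidity}\label{s:rigidity}

Throughout this section $\bU=1/3$, and $\omega_n$ is a sequence of nontrivial traveling waves, of speeds $c_n$, with
\begin{equation}\label{Lq}
\omega_n\to-2y\quad\text{in }L^q(\Omega)\text{ for some }q>2 .
\end{equation}
By elliptic regularity, their velocities $\bu_n$ converge uniformly to $\bu_P$.

\subsection{The range of speeds}
The first observation is classical; see \cite{CLZ} and the references there.

\begin{lemma}\label{l:range}
The speeds $c_n$ are bounded, and their limit points lie in $[0,1]$.
\end{lemma}

\begin{proof}
It is enough to show that a wave with $u_1\ne c$ on $\bO$ is a shear flow. We have $\bu\in H^2$, and by \eqref{rayleigh} the function $f=u_2/(u_1-c)\in H_0^1(\Omega)$ solves $\nabla\cdot((u_1-c)^2\nabla f)=0$. Hence $f=0$.
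\end{proof}

In the proofs below we pass to a subsequence with $c_n\to c\in[0,1]$. The relative stream functions \eqref{relative} then satisfy
\[
\psi_n\to\psi_P:=cy-y^3/3\quad\text{in }C^1(\bO).
\]

\subsection{Waves above the threshold}

\begin{proposition}\label{p:above}
If $\omega_n\to-2y$ in $W^{s,p}(\Omega)$ with $1<p<\infty$ and $s>1+1/p$, then $c_n\to0$.
\end{proposition}

\begin{proof}
We may assume $s<2$. Since $s>2/p$, the vorticities converge in a H\"older space. So \eqref{Lq} holds and $\bu_n\to\bu_P$ in $C^1(\bO)$. Suppose that $c_n\to c\in(0,1]$. Fix $\alpha$ and $r$ with
\[
0<\alpha<\min\Big\{s-1-\frac1p,\ \frac12\Big\},\qquad \frac1r=1-\frac{3\alpha}4 .
\]
Then $1<r<p$ and $r(1-\alpha)<1$. Let $v_n=u_{n,2}/\|u_{n,2}\|_{C^\alpha(\bO)}$. By \eqref{rayleigh},
\[
(u_{n,1}-c_n)\Delta v_n=f_n:=-v_n\pa_y\omega_n .
\]
We have $W^{s-1,p}(\Omega)\subset L^p(\T;W^{s-1,p}(-1,1))\subset L^p(\T;C^\alpha([-1,1]))$. Hence the functions $m_n(x)=\|f_n(x,\cdot)\|_{C^\alpha}$ are bounded in $L^p(\T)$.

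For large $n$, we have $u_{n,1}-c_n\le-c/2$ where $|y|\le\sqrt c/2$, and $\pm\pa_yu_{n,1}\ge\sqrt c/2$ where $\pm y\ge\sqrt c/2$. Let $y_n^\pm(x)$ be the zero of $u_{n,1}(x,\cdot)-c_n$ with $\pm y>0$ if there is one, and $\pm1$ otherwise. Then
\[
|u_{n,1}-c_n|\ge\rho_n/C,\qquad \rho_n(x,y)=\min_\pm|y-y_n^\pm(x)| .
\]
For almost every $x$, the continuous function $f_n(x,\cdot)$ vanishes at both points $y_n^\pm(x)$. At a wall this holds because $v_n=0$. At a zero of $u_{n,1}-c_n$ it holds because $\Delta v_n(x,\cdot)$ is integrable. Therefore
\[
|\Delta v_n|\le Cm_n(x)\rho_n^{\alpha-1},
\]
and $\Delta v_n$ is bounded in $L^r$.

It follows that $v_n$ is bounded in $W^{2,r}(\Omega)\subset C^{3\alpha/2}(\bO)$. A subsequence converges weakly in $W^{2,r}$ and strongly in $C^\alpha$ to some $v\ne0$, with
\[
(y^2-c)\Delta v=2v,\qquad v|_{y=\pm1}=0,\qquad\langle v\rangle=0 .
\]
Let $f\in W^{2,r}(-1,1)$ be the coefficient of $\cos kx$ or $\sin kx$ in $v$, where $k\ge1$. Then $f''-k^2f=2f/(y^2-c)$ is integrable, so $f(\pm\sqrt c)=0$, and
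\[
\int_{-1}^1\Big(f'^2+\frac{2f^2}{y^2-c}\Big)+k^2\int_{-1}^1f^2=0 .
\]
Lemma \ref{l:ground} with $Z=c-y^2$ gives $f=0$. Thus $v=0$, a contradiction.
\end{proof}

\subsection{Extremal waves}

\begin{lemma}\label{l:monotone}
A nontrivial extremal wave satisfies
\begin{equation}\label{monotone}
\big(\omega(z_1)-\omega(z_2)\big)\big(\psi(z_1)-\psi(z_2)\big)\le0\qquad\text{for all }z_1,z_2\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
For $z_i=(x_i,y_i)\in\Omega$ put
\[
e(z_1,z_2)=-\big(\omega(z_1)-\omega(z_2)\big)\big(K\omega(z_1)-K\omega(z_2),\ y_1-y_2\big)\in\R^2 .
\]
Take finitely many pairs of points, all the points being distinct, with vectors $e_1,\dots,e_k$. For the $i$th pair, exchange by translation the values of $\omega$ on the two discs of area $a_i$ centered at its points. This gives a rearrangement $\omega+\zeta$, and $\int\zeta K\zeta\le C\|\zeta\|_{L^{4/3}}^2=O(|a|^{3/2})$. Since $\omega$ and $K\omega$ are continuous, $(E,I)$ changes by
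\begin{equation}\label{swap}
\sum_{i=1}^ka_ie_i+o(|a|),
\end{equation}
and this change is continuous in $a$.

We claim that all the vectors $e(z_1,z_2)$ lie in a closed half-plane bounded by a line through the origin. Otherwise the origin is interior to the convex hull of finitely many of them, $e_1,\dots,e_k$. By continuity we may take all the points distinct, and we may assume that $e_1$ has a nonzero second component. For either sign, write $(\pm1,0)=\sum b_ie_i$ with all $b_i>0$. Use the areas $t(b_1+\nu),tb_2,\dots,tb_k$, with $t\to0^+$. By \eqref{swap} and the intermediate value theorem, some $\nu=o(1)$ leaves $I$ unchanged. Then $E$ changes by $\pm t+o(t)$, which contradicts extremality.

Hence there is $\chi=\alpha_1K\omega+\alpha_2y$, with $(\alpha_1,\alpha_2)\ne0$, such that
\[
\big(\omega(z_1)-\omega(z_2)\big)\big(\chi(z_1)-\chi(z_2)\big)\ge0\qquad\text{for all }z_1,z_2 .
\]
So $\omega$ is a $1$-Lipschitz function of $\omega+\chi$, and the chain rule in $H^1$ gives $\nabla^\perp\chi\cdot\nabla\omega=0$. By \eqref{relative}, $\chi=-\alpha_1\psi+\alpha_3y$ for some $\alpha_3$. Comparing with \eqref{steady}, we get $\alpha_3\pa_x\omega=0$. The wave is nontrivial, so $\alpha_3=0$ and then $\alpha_1\neq0$. The product in \eqref{monotone} is therefore always nonnegative or always nonpositive.

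The first alternative is excluded as in Andrews' theorem \cite{Andrews}. Indeed, $f=\psi(\cdot+a,\cdot)-\psi$ vanishes on the walls, and we would have $0\le\int f\Delta f=-\int|\nabla f|^2$ for every $a\in\T$. The wave would be a shear flow.
\end{proof}

\begin{proposition}\label{p:extremal}
If the waves in \eqref{Lq} are extremal, then $c_n\to1$.
\end{proposition}

\begin{proof}
Pass to the limit in \eqref{monotone} along a subsequence that converges almost everywhere. We find that $\psi_P$ is nondecreasing, that is, $c\ge y^2$ on $[-1,1]$. So $c=1$.
\end{proof}

\subsection{Analytic waves}
Consider first a single analytic wave with nonconstant $\psi$. The map $T=(\psi,\omega):\Omega\to\R^2$ is real analytic and is constant along the integral curves of $\nabla^\perp\psi$.

For $z_1,z_2\in\Omega$, write $z_1\sim z_2$ if there are a real analytic germ $\gamma:(\R,0)\to\R^2$ and real analytic functions $w_i$, defined near $z_i$, such that
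\begin{equation}\label{related}
w_i(z_i)=0\quad\text{and}\quad T=\gamma\circ w_i\ \text{ near }z_i,\qquad i=1,2 .
\end{equation}
In that case any two points $\tilde z_i$ close to $z_i$ with $w_1(\tilde z_1)=w_2(\tilde z_2)$ also satisfy $\tilde z_1\sim\tilde z_2$.

\begin{lemma}\label{l:closed}
Suppose that $z_1^n\sim z_2^n$ and $z_i^n\to z_i\in\Omega$. Then $z_1\sim z_2$, and \eqref{related} holds with a germ of the form
\begin{equation}\label{puiseux}
\gamma(t)=\big(\psi(z_1)\pm t^m,\ b(t)\big),\qquad m\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Clearly $T(z_1)=T(z_2)$. In this proof we subtract that constant from $T$.

Choose a line through $z_1$ on which $\psi\not\equiv0$. In a suitable analytic parameter $r$ along it, $\psi=\pm r^l$ and $\omega=\sum_{j\ge1} b_jr^j$. Let $k$ be the greatest common divisor of $l$ and of the indices $j$ with $b_j\ne0$. Put $m=l/k$ and $b(t)=\sum_jb_{jk}t^j$. By the choice of $k$, we have $b(\varsigma t)\not\equiv b(t)$ whenever $\varsigma^m=1$ and $\varsigma\neq1$. So for small complex $t\ne0$ the $m$ numbers $b(\varsigma t)$ are distinct. The formula
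\[
P(\pm t^m,\upsilon)=\prod_{\varsigma^m=1}\big(\upsilon-b(\varsigma t)\big)
\]
defines a holomorphic function $P$ near the origin of $\mathbb C^2$.

The function $P\circ T$ vanishes on the line near $z_1$. It is constant along the integral curves of $\nabla^\perp\psi$, which cross the line transversally for small $r\neq0$. So it vanishes on an open set, and by analyticity on a disc about $z_1$.

For large $n$, let $\gamma_n$ be a germ that realizes $z_1^n\sim z_2^n$. Since $P\circ T=0$ near $z_1^n$ and $T$ is not locally constant, $P\circ\gamma_n\equiv0$. Hence $P\circ T=0$ near $z_2^n$, and by analyticity on a disc about $z_2$.

Now extend $T$ holomorphically to a small complex ball about $z_i$, on which $P\circ T=0$. At each point where $\psi\ne0$ there is exactly one number $w_i$ with $\pm w_i^m=\psi$ and $b(w_i)=\omega$. By continuity, $w_i$ coincides locally with one branch of the $m$th root, so it is holomorphic. It is bounded, so it extends across $\{\psi=0\}$ by Riemann's theorem. By uniqueness it is real at real points. This proves \eqref{related}.
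\end{proof}

The next lemma is a strong maximum principle that allows for the singular case $m\ge2$.

\begin{lemma}\label{l:touch}
Let $w_1,w_2$ be real analytic in a disc centered at $0$, with $w_i(0)=0$. Suppose that both solve $\Delta(w^m)=b(w)$, where $m\ge1$ and $b$ is analytic near $0$. Suppose also that
\[
w_1\le w_2,\qquad w_1<0\ \text{ for }y<0,\qquad w_2>0\ \text{ for }y>0 .
\]
Then $w_1\equiv w_2$.
\end{lemma}

\begin{proof}
For $m=1$ this is the classical strong maximum principle. For $m\ge2$ the equation reads
\[
w\Delta w+(m-1)|\nabla w|^2=G(w),\qquad G(t)=\frac{b(t)}{mt^{m-2}} .
\]
The left-hand side is bounded, so $G$ has no pole and is analytic at $0$.

Suppose $G(0)=0$. Then $G(t)\le Ct^2$ on at least one side of $t=0$. Choose $i$ so that $w_i$ takes values on that side in its half-disc. In this half-disc, near $0$, the function $v=|w_i|^m$ is positive and satisfies $\Delta v=m|w_i|^{m-2}G(w_i)\le Cv$. Since $v(0)=0$, Hopf's lemma gives $\nabla v(0)\ne0$. This is impossible for $m\ge2$.

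Hence $G(0)\ne0$, and $\nu=\nabla w_1(0)\neq0$. The difference $D=w_2-w_1$ has a minimum at $0$, so $\nabla w_2(0)=\nu$ as well. It satisfies
\[
w_1\Delta D+(m-1)\nabla(w_1+w_2)\cdot\nabla D=O(|D|).
\]
If $D\not\equiv0$, let $D_j\ge0$ be its lowest nonzero homogeneous Taylor polynomial, of degree $j\ge2$. The terms of degree $j-1$ give $(\nu\cdot z)\Delta D_j+2(m-1)\nu\cdot\nabla D_j=0$, and so
\[
\nabla\cdot\big((\nu\cdot z)^{2m-2}\nabla D_j\big)=0 .
\]
Integrating over the unit disc, we get $j\int_{|z|=1}(\nu\cdot z)^{2m-2}D_j=0$. Thus $D_j=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:sliding}
An analytic wave is a shear flow if there is $\ell\in(0,1)$ such that
\begin{enumerate}
\item[(a)] $\pa_y\psi\ne0$ for $1-\ell\le|y|\le1$;
\item[(b)] no pair $z_1\sim z_2$ has heights with $y_2-y_1=\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\pa_x\psi\ne0$ at some point. Near that point $\omega$ is an analytic function of $\psi$, and the level curves of $\psi$ are not horizontal. Hence
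\[
\ell_*=\sup\{y_2-y_1:\ z_1\sim z_2,\ y_2-y_1\le\ell\}>0 .
\]
A maximizing sequence has a limit point $(z_1,z_2)\in\bO\times\bO$, with $\psi(z_1)=\psi(z_2)$ and $y_2-y_1=\ell_*$. Since $\psi$ is constant on each wall, (a) shows that neither point is on a wall. By Lemma \ref{l:closed}, $z_1\sim z_2$ with $\gamma$ as in \eqref{puiseux}. By (b), $\ell_*<\ell$.

Use coordinates centered at $z_i$ for $w_i$, so that both functions are defined on one small disc $B$. By the maximality of $\ell_*$, the function $w_2(\zeta_2)-w_1(\zeta_1)$ does not vanish on the convex set of pairs $(\zeta_1,\zeta_2)\in B\times B$ with $\zeta_2$ strictly higher than $\zeta_1$. Changing $t$ to $-t$ if necessary, we may assume that it is positive there.

Taking $\zeta_1=0$, then $\zeta_2=0$, and then $\zeta_2\to\zeta_1$, we obtain the three sign conditions of Lemma \ref{l:touch}. The identity $\Delta\psi=\omega$ gives $\Delta(w_i^m)=\pm b(w_i)$. Hence $w_1\equiv w_2$, and
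\[
\psi(z+z_2-z_1)=\psi(z)
\]
near $z_1$. By analytic continuation this holds in $\T\times(-1,1-\ell_*)$. Letting $y\to-1$, we find that $\psi$ takes the same value at the heights $-1$ and $-1+\ell_*$. This contradicts (a).
\end{proof}

\begin{proposition}\label{p:analytic}
If the waves in \eqref{Lq} are analytic, then $c_n\to1$.
\end{proposition}

\begin{proof}
Suppose $c_n\to c\in[0,1)$. Fix $\ell\in(0,1-\sqrt c)$ with $\ell\ne3\sqrt c$. Condition (a) holds for $\psi_P$, and so for $\psi_n$ when $n$ is large. By Lemma \ref{l:sliding}, the $n$th wave has a pair $z_1^n\sim z_2^n$ whose heights differ by $\ell$. Along a subsequence the heights converge to $y_1$ and $y_2=y_1+\ell$, with $\psi_P(y_1)=\psi_P(y_2)=:t_*$. Equivalently,
\[
3y_1^2+3y_1\ell+\ell^2=3c=3y_2^2-3y_2\ell+\ell^2 .
\]
By (a), $y_i\neq\pm1$. Since $\ell\ne3\sqrt c$, we also have $\psi_P'(y_i)\ne0$.

Choose disjoint closed intervals $L_i\subset(-1,1)$ about $y_i$ on which $\psi_P'\neq0$. Choose a closed interval $S$ about $t_*$ in the interior of $\psi_P(L_1)\cap\psi_P(L_2)$. For large $n$ and $t\in S$, the set $\{\psi_n=t\}\cap(\T\times L_i)$ is an analytic graph $y=Y_{n,i}(x,t)$. On it $\omega_n$ equals a constant $F_{n,i}(t)$, which is analytic in $t$.

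Let $\gamma=(\gamma^1,\gamma^2)$ realize $z_1^n\sim z_2^n$. Since $\nabla\psi_n(z_i^n)\neq0$, the germ $\gamma^1$ is invertible. Both $F_{n,1}$ and $F_{n,2}$ equal $\gamma^2\circ(\gamma^1)^{-1}$ near $\psi_n(z_1^n)$. Thus $F_{n,1}=F_{n,2}$ on $S$.

On the other hand,
\[
\int_\T\int_S|F_{n,i}(t)+2Y_{n,i}(x,t)|^2\,dt\,dx\le C\|\omega_n+2y\|_{L^2}^2\to0,
\]
and $Y_{n,i}\to(\psi_P|_{L_i})^{-1}$ uniformly. So $F_{n,i}\to-2(\psi_P|_{L_i})^{-1}$ in $L^2(S)$. The two limits are different because $L_1\cap L_2=\emptyset$. This is a contradiction.
\end{proof}

\section{The main theorem}\label{s:main}

We can now state the results in full.

\begin{theorem}\label{thm:existence}
Let $1<p<\infty$ and $\epsilon>0$.
\begin{enumerate}
\item[(i)] Let $U\in C^\infty([-1,1])$ be convex and nonconstant, and take $\bU=\frac12\int_{-1}^1U$ in \eqref{flux}. There is a nontrivial traveling wave of speed $\max U$, real analytic on $\bO$, stable and extremal, with
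\[
\|\bo+U'\|_{W^{1+1/p,p}(\Omega)}<\epsilon .
\]
\item[(ii)] Let $\bU=1/3$ and $c\in[0,1]$. There is a nontrivial traveling wave $\bo\in C^\infty(\bO)$, with speed within $\epsilon$ of $c$, such that $\|\bo+2y\|_{W^{1+1/p,p}(\Omega)}<\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(Z,V)$ be a neutral profile of type A or B. Let $\omega^\sigma$ be the waves of Proposition \ref{p:branch}, and $c^\sigma$ their speeds. By \eqref{expansion} and \eqref{speed},
\begin{equation}\label{limit}
\omega^\sigma\to Z'\ \text{ in }C^2(\bO),\qquad c^\sigma\to\bU+\frac12\int_{-1}^1Z\qquad\text{as }\sigma\to0 .
\end{equation}
Also $\|f'\|_{W^{1+1/p,p}(\Omega)}\le C\|f\|_*$ for functions $f$ of $y$ alone.

(i) The symmetry $\omega(x,y)\mapsto-\omega(x,-y)$ allows us to assume $U(1)\ge U(-1)$, so that $\max U=U(1)>\bU$. Choose $Z$ by Proposition \ref{p:A}, and then $\sigma$ small. By \eqref{limit}, both $\|\omega^\sigma+U'\|_{W^{1+1/p,p}}$ and $|c^\sigma-U(1)|$ can be made arbitrarily small. Put
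\[
\bo=A\omega^\sigma,\qquad A=\frac{U(1)-\bU}{c^\sigma-\bU}.
\]
Then $A$ is arbitrarily close to $1$, and by \eqref{speed} the speed of $\bo$ is exactly $U(1)$. The remaining properties follow from Proposition \ref{p:branch} and Corollary \ref{c:stable}.

(ii) It is enough to treat $0<c<1$. Choose $Z$ by Proposition \ref{p:B} and apply \eqref{limit}, noting that $\frac13+\frac12\int_{-1}^1(c-y^2)\,dy=c$.
\end{proof}

\begin{theorem}\label{thm:rigidity}
Let $\bU=1/3$, $1<p<\infty$, $s>1+1/p$ and $c_0>0$. There is $\epsilon>0$ such that every nontrivial traveling wave with $\|\bo+2y\|_{W^{s,p}(\Omega)}<\epsilon$ has speed $|c|<c_0$, is not analytic, and is not extremal.
\end{theorem}

\begin{proof}
Otherwise there are nontrivial waves $\omega_n\to-2y$ in $W^{s,p}$ that all violate the same one of the three conclusions. Proposition \ref{p:above} gives $c_n\to0$, which rules out the first. In the other two cases, Propositions \ref{p:analytic} and \ref{p:extremal} give $c_n\to1$, a contradiction.
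\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:speeds}]
Theorem \ref{thm:main} is the case $p=2$, $U=y^2$ of Theorems \ref{thm:existence}(i) and \ref{thm:rigidity}. The sufficiency of the conditions in Theorem \ref{thm:speeds} follows from Theorem \ref{thm:existence}. For their necessity, note that convergence in $H^s$ with $s>0$ implies \eqref{Lq}, and apply Lemma \ref{l:range} and Propositions \ref{p:above}, \ref{p:extremal} and \ref{p:analytic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open}]
Take a wave $\bo$ from Theorem \ref{thm:main}(i) in the interior of the given neighborhood, and let $\overline u_2\not\equiv0$ be its vertical velocity. The map $\omega\mapsto u_2=-\pa_xK\omega$ is bounded on $L^2$ and commutes with translations in $x$. By \eqref{stable}, $\|u_2(t)\|_{L^2}\ge\frac12\|\overline u_2\|_{L^2}$ for all $t$ whenever $\omega(0)\in L^\infty$ is close enough to $\bo$ in $L^2$. Since $H^{3/2}(\Omega)\subset L^\infty(\Omega)$, this covers a ball of $H^{3/2}$ centered at $\bo$.
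\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews} D. G. Andrews, \emph{On the existence of nonzonal flows satisfying sufficient conditions for stability}, Geophys. Astrophys. Fluid Dyn. 28 (1984).

\bibitem{Arnold} V. I. Arnold, \emph{On an a priori estimate in the theory of hydrodynamical stability}, Amer. Math. Soc. Transl. (2) 79 (1969).

\bibitem{BM} J. Bedrossian and N. Masmoudi, \emph{Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math. IH\'ES 122 (2015).

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991).

\bibitem{Burton} G. R. Burton, \emph{Global nonlinear stability for steady ideal fluid flow in bounded planar domains}, Arch. Ration. Mech. Anal. 176 (2005).

\bibitem{CL0} \'A. Castro and D. Lear, \emph{Traveling waves near Couette flow for the 2D Euler equation}, arXiv:2111.03529.

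\bibitem{CL} \'A. Castro and D. Lear, \emph{Traveling waves near Poiseuille flow for the 2D Euler equation}, arXiv:2404.19034.

\bibitem{CLZ} A. Constantin, Z. Lin and H. Zhu, \emph{Classification of atmospheric traveling waves at cloud level}, arXiv:2512.17627.

\bibitem{ZEW} M. Coti Zelati, T. M. Elgindi and K. Widmayer, \emph{Stationary structures near the Kolmogorov and Poiseuille flows in the 2d Euler equations}, Arch. Ration. Mech. Anal. 247 (2023).

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971).

\bibitem{DD} M. Dolce and T. D. Drivas, \emph{On maximally mixed equilibria of two-dimensional perfect fluids}, arXiv:2204.03587.

\bibitem{DN} T. D. Drivas and M. Nualart, \emph{A geometric characterization of steady laminar flow}, arXiv:2410.18946.

\bibitem{EHSX} T. M. Elgindi, Y. Huang, A. R. Said and C. Xie, \emph{A classification theorem for steady Euler flows}, arXiv:2408.14662.

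\bibitem{GXX} C. Gui, C. Xie and H. Xu, \emph{On a classification of steady solutions to two-dimensional Euler equations}, arXiv:2405.15327.

\bibitem{GL} D. Guo and X. Luo, \emph{Inviscid damping without derivatives near Couette flow}, arXiv:2608.24840.

\bibitem{GLQ} D. Guo, X. Luo and G. Qin, \emph{Flexibility and rigidity for the Couette flow in the infinite channel}, arXiv:2605.19971.

\bibitem{HN} F. Hamel and N. Nadirashvili, \emph{Shear flows of an ideal fluid and elliptic equations in unbounded domains}, Comm. Pure Appl. Math. 70 (2017).

\bibitem{HXZ} Y. Huang, C. Xie and C. Zhang, \emph{Flexibility and rigidity of steady states of the two-dimensional Euler equations in an infinite channel}, arXiv:2608.25859.

\bibitem{IJ} A. D. Ionescu and H. Jia, \emph{Non-linear inviscid damping near monotonic shear flows}, Acta Math. 230 (2023).

\bibitem{LLZ} S. Liao, Z. Lin and H. Zhu, \emph{On the stability and instability of Kelvin--Stuart cat's-eye flows}, arXiv:2304.00264.

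\bibitem{Lin} Z. Lin, \emph{Some stability and instability criteria for ideal plane flows}, Comm. Math. Phys. 246 (2004).

\bibitem{LZ} Z. Lin and C. Zeng, \emph{Inviscid dynamical structures near Couette flow}, Arch. Ration. Mech. Anal. 200 (2011).

\bibitem{MZ} N. Masmoudi and W. Zhao, \emph{Nonlinear inviscid damping for a class of monotone shear flows in a finite channel}, Ann. of Math. 199 (2024).

\bibitem{Morrey} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I and II}, Amer. J. Math. 80 (1958).

\bibitem{OPY} S. Ogawa, A. Patelli and Y. Y. Yamaguchi, \emph{Non-mean-field critical exponent in a mean-field model: dynamics versus statistical mechanics}, Phys. Rev. E 89 (2014).

\bibitem{Wang} G. Wang, \emph{Nonlinear stability of plane ideal flows in a periodic channel}, arXiv:2503.23857.

\bibitem{WG} G. Wolansky and M. Ghil, \emph{Nonlinear stability for saddle solutions of ideal flows and symmetry breaking}, Comm. Math. Phys. 193 (1998).

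\bibitem{Yudovich} V. I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. 3 (1963).

\bibitem{ZZ} Q. Zhao and W. Zhao, \emph{Traveling waves near shear flows for the inhomogeneous Euler equations with non-constant density}, arXiv:2602.00824.

\end{thebibliography}

\end{document}
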